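\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{{\it Remark}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\bf i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bT}{{\bf T}}

\begin{document}

\title{On the minimal energy of Eguchi--Hanson solitons\\
in all odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clarkson and Mann conjectured that an Eguchi--Hanson soliton has the least
energy among all asymptotically locally anti-de Sitter spaces with its
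conformal infinity. We prove this sharp bound in every odd spacetime dimension
from five on, for every regular Sasaki--Einstein infinity which bounds a
soliton, for ``admissible'' initial data. These carry a circle action, not
necessarily isometric, and need not be time symmetric or maximal. Among circle
invariant maximal admissible data only the soliton attains the bound.

We also prove in full, with its equality case, the version of the conjecture
which Dold formulated for biaxial Bianchi IX data. The conjecture for data
with no symmetry at all is not settled here.
\end{abstract}

\centerline{AMS Classification: Primary: 83C40; Secondary: 53C21, 53C27}
\centerline{Keywords: {\it Eguchi--Hanson soliton; negative mass; Dirac
operator}}

\section{Introduction}\label{one}

{\it Eguchi--Hanson solitons} are static, horizon-free solutions of the vacuum
Einstein equations with negative cosmological constant. Clarkson and Mann
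found them in dimension five \cite{cm1} and then in every higher odd dimension
\cite{cm2}. Their spatial infinity is a circle bundle over a K\"ahler--Einstein
manifold, in the simplest case a lens space $S^{2n-1}/\Z_p$, and their energy
is smaller than that of the orbifold ${\rm AdS}_{2n+1}/\Z_p$. The same authors
conjectured that {\it no solution with the same asymptotics has smaller energy
than the soliton}.

The evidence for the conjecture known to us is perturbative and five
dimensional. Clarkson and Mann examined the second variation of the energy.
Dafermos and Holzegel \cite{dh} showed that the soliton is a local minimum among
biaxial Bianchi IX, that is ${\rm SU}(2)\times{\rm U}(1)$ invariant, initial
data. Dold \cite[Sect.~1.4]{dold} stated the global inequality in this class
as a conjecture. More is known about the corresponding problem with flat
toroidal infinity, posed by Horowitz and Myers \cite{hm}. Symmetric cases were
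studied in \cite{bchmn}, and Brendle and Hung \cite{bh} proved the Riemannian
inequality, under topological and dimensional assumptions, by slicing with
minimal hypersurfaces. Their slices are dual to classes in the first integral
cohomology of the infinity, and a lens space has none. Witten's spinor method
\cite{wit} does apply to quotients of the sphere \cite{ad,ral}, but it
concludes that the energy is non-negative. The solitons escape it because the
required spinors do not extend over their interior.

Our remedy is to give the initial data an additional, fictitious, second
fundamental form. Constant multiples of the metric have long been used in this
role, see \cite{fhh} for a recent instance. We use instead a tensor built from
the generator of a circle action. It solves the vacuum constraints identically,
and it blows up along the fixed point set just fast enough to make up for the
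failure of the spinors to extend there.

Sect.~\ref{two} describes the solitons and the class of admissible competitors
(Definition \ref{adm}). This class contains every circle invariant metric on the
manifold of the soliton, as well as metrics which are not invariant and
infinitely many other topologies.

Sect.~\ref{three} contains a quasi-local inequality (Theorem \ref{local}) and
its consequence, the main result: {\it admissible data obeying the dominant
energy condition have at least the energy of the Eguchi--Hanson soliton}
(Theorem \ref{main}).

In Sect.~\ref{four} we deduce Dold's conjecture (Theorem \ref{bianchi}).
Sect.~\ref{five} says what remains open.

\section{An overview of the solitons and their competitors}\label{two}

Throughout, $d=2n\geq 4$ is the dimension of space and the AdS radius is $1$.
Let $(Y,g_Y)$ be a compact connected Sasaki--Einstein manifold of dimension
$d-1$ whose Reeb field $\xi$ generates a free circle action of period
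$2\pi/\kappa$. Write $g_Y=\eta^2+g_B$, where $\eta$ is dual to $\xi$ and $g_B$
is the K\"ahler--Einstein metric of the quotient $B$. We assume $\kappa>n$ and
put
\[a_0:=\sqrt{\frac{\kappa^2}{n^2}-1}.\]
The {\it Eguchi--Hanson soliton} is the spacetime $-(1+r^2)\dd t^2+g_{\rm EH}$,
where
\begin{equation}
g_{\rm EH}=\frac{\dd r^2}{(1+r^2)F^2}+r^2F^2\eta^2+r^2g_B,\qquad
F^2=1-\Big(\frac{a_0}{r}\Big)^d,\qquad r\geq a_0 .
\label{eh}
\end{equation}
The choice of $a_0$ makes the Reeb circles shrink smoothly at $r=a_0$. Thus
$g_{\rm EH}$ is a complete metric of scalar curvature $-d(d-1)$ on a complex
line bundle over $B$. For $Y=S^{2n-1}/\Z_p$ we have $\kappa=p$. The examples
over products of two-spheres in \cite{cm2} have $\kappa=np/2$.

By {\it initial data} we mean a connected oriented $d$-manifold $M$ with a
Riemannian metric $g$ and a symmetric $2$-tensor $k$, both smooth. The
{\it dominant energy condition} is $\mu\geq|J|$, where
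\[2\mu:=R_g+d(d-1)+(\tr k)^2-|k|^2,\qquad J:=\dv k-\dd\tr k.\]
We call the data {\it asymptotic to $Y$} if $M$ is the union of a compact set
and an end $[\rho_0,\infty)\times Y$ on which
\begin{equation}
g=\frac{\dd\rho^2}{1+\rho^2}+\rho^2\big(g_Y+\rho^{-d}h+e_\rho\big),\qquad
|k|_g=o(\rho^{2-d}).
\label{asy}
\end{equation}
Here $h$ and $e_\rho$ are smooth symmetric tensors on $Y$, and
$|e_\rho|+|\nabla^Ye_\rho|+\rho|\partial_\rho e_\rho|=o(\rho^{-d})$ with respect
to $g_Y$. The {\it energy} \cite{wang,ch} is
\[m:=\frac{d}{2(d-1)\,{\rm Vol}(Y)}\int_Y\tr_{g_Y}h .\]
The normalization is such that $(1+r^2-2mr^{2-d})^{-1}\dd r^2+r^2g_Y$ has energy
$m$. For the soliton one finds
$r=\rho\,(1+a_0^d/(2d\rho^d)+O(\rho^{-d-2}))$, hence $h=a_0^d(g_Y/d-\eta^2)$ and
\[m_{\rm EH}=-\frac{a_0^d}{2(d-1)}
=-\frac{1}{2(2n-1)}\Big(\frac{\kappa^2}{n^2}-1\Big)^n.\]

We next fix our spinorial conventions. A {\it flat spin$^c$ structure} is a
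spin$^c$ structure with a flat connection on its determinant line. Equivalently,
it consists of local spin structures whose spinor bundles are glued with
constant phases. Like a spin structure it does not depend on the metric, and all
local formulas of spin geometry hold for it. Its spinor bundle is denoted by $S$.
Clifford multiplication $\gamma(v)$ is taken to be Hermitian, with
$\gamma(v)^2=|v|^2$, and we write $\gamma_i=\gamma(e_i)$ in an orthonormal frame.

Let $\Sigma$ be a hypersurface with unit normal $\nu$, shape operator
$A=\nabla\nu$ and mean curvature $H=\tr A$. On $S|_\Sigma$ put
\[\nabla^\Sigma_v:=\nabla_v+\tfrac12\gamma(\nu)\gamma(Av),\qquad
D_\Sigma:=-\gamma(\nu)\sum_{e_i\perp\nu}\gamma_i\nabla^\Sigma_i .\]
Then $D_\Sigma$ consists of two copies, with opposite signs, of the intrinsic
Dirac operator of $\Sigma$. It is self-adjoint, it anticommutes with
$\gamma(\nu)$, and
\begin{equation}
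D_\Sigma^2=(\nabla^\Sigma)^*\nabla^\Sigma+\tfrac14R_\Sigma,\qquad
-\gamma(\nu)\sum_{e_i\perp\nu}\gamma_i\nabla_i=D_\Sigma-\tfrac12H .
\label{hyp}
\end{equation}

An oriented orthonormal frame along a closed curve trivializes $S$ along the
curve locally, up to a constant unimodular factor. A spinor field along the curve
thereby becomes a vector valued function which is multiplied by a fixed
unimodular number after each circuit. We call this number the {\it phase} of the
framed loop. It is a homotopy invariant, and by Gram--Schmidt orthogonalization
it is defined for any oriented frame.

The manifold $\R\times Y$ has a {\it canonical} flat spin$^c$ structure. Locally
on $Y$ there are transverse $(n-1,0)$-forms $\Omega$ of fixed constant length
with $\dd\Omega=\ii n\,\eta\wedge\Omega$, unique up to a constant phase. Each
form $(\dd r+\ii\eta)\wedge\Omega$ defines an ${\rm SU}(n)$ structure, hence a
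spin structure with a distinguished unit spinor. We glue these spin structures by
identifying the distinguished spinors.

\begin{definition}\label{adm}
Let $(M,g,k)$ be initial data which are either compact with boundary $Y$ or
asymptotic to $Y$. Let $X$ generate a smooth circle action on $M$ of period
$2\pi/\kappa$, with $X=\xi$ on the boundary or on the end. Denote its fixed
point set by $Z$ and put $M_0:=M\setminus Z$. The data are {\em admissible} if
\begin{itemize}
\item[{\rm (i)}] the action preserves the $1$-form $X^\flat=g(X,\cdot)$ and the
volume form of $g$, and $X$ is an eigenvector of $k$ at every point of $M_0$;
\item[{\rm (ii)}] the canonical flat spin$^c$ structure extends from the boundary
or the end over $M_0$.
\end{itemize}
\end{definition}

\begin{remark}\rm
1. The conditions on $g$ in (i) hold if $X$ is a Killing field, but they ask for
less. They say that $g=u^2\sigma^2+g_\perp$ on $M_0$, where $u$ is an invariant
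function, $\sigma$ is an invariant $1$-form with $\sigma(X)=1$, and $g_\perp$ is
{\it any} metric on $\ker\sigma$ whose volume form is invariant. The tensor $k$
need not be invariant.

2. Condition (ii) holds on the manifold of the soliton, where
$M_0\cong\R\times Y$. It persists if a tube $S^1\times D^{d-1}$ around a free
orbit is replaced by $S^1\times(N\setminus D^{d-1})$, with $N$ any closed spin
manifold. We do not assume that $M$ is spin.
\end{remark}

Put $u:=|X|$. For every vector $v$ we have
$({\mathcal L}_XX^\flat)(v)=\langle\nabla_XX,v\rangle+\langle\nabla_vX,X\rangle$.
Therefore (i) gives
\begin{equation}
\nabla_XX=-u\nabla u,\qquad Xu=0,\qquad\dv X=0 .
\label{euler}
\end{equation}
We need two facts, one about the boundary and one about $Z$.

\begin{lemma}\label{berger}
Let $\Sigma$ be $Y$ with the metric $u^2\eta^2+b^2g_B$, where $u,b>0$ are
constants. Let ${\mathcal S}$ be the endomorphism of $T\Sigma$ with eigenvalue
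${\mathcal S}_h=u/b^2$ on $\ker\eta$ and ${\mathcal S}_v=n/u-(n-1)u/b^2$ on
$\xi$. Put
\[\Lambda:=\tr{\mathcal S}=\frac nu+\frac{(n-1)u}{b^2}.\]
Then $R_\Sigma=\Lambda^2-|{\mathcal S}|^2$, and the canonical structure has a
unit spinor $\varphi$ with $D_\Sigma\varphi=\frac12\Lambda\varphi$.
\end{lemma}

\noindent{\it Proof.} Choose $C\in\R$ so that $f=1-Cr^{-d}$ satisfies
$f(b)=u^2/b^2$. Then $\Sigma$ is the hypersurface $r=b$ in Calabi's metric
$f^{-1}\dd r^2+r^2f\eta^2+r^2g_B$ \cite{cal}. This metric is K\"ahler, and its
local complex volume forms
$r^{n-1}(f^{-1/2}\dd r+\ii rf^{1/2}\eta)\wedge\Omega$ have constant length. They
are closed because $(r^nf^{1/2})'=nr^{n-1}f^{-1/2}$. So the metric is Ricci-flat
and the distinguished spinor $\varphi$ is parallel. The shape operator of $r=b$
is ${\mathcal S}$. The two claims now follow from the Gauss equation and
(\ref{hyp}). $\Diamond$

\begin{lemma}\label{bolt}
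For admissible data every orbit in $M_0$, framed by the action, has phase
$e^{\pm\ii\pi n/\kappa}$. Every component of $Z$ has codimension two. Along $Z$
the endomorphism $\nabla X$ is skew and generates the rotation of the normal
plane with speed $\kappa$.
\end{lemma}

\noindent{\it Proof.} The set $Z$ is a submanifold of even codimension, so $M_0$
is connected and all framed orbits are homotopic. We may therefore compute the
phase in the K\"ahler cone over $Y$, which is the case $C=0$ above. There
$\nabla\xi$ is the complex structure $I$, so the transported frame differs from a
parallel one by $e^{tI}$. The spin lift of $e^{tI}$ multiplies the parallel
spinor $\varphi$ by $e^{\pm\ii nt/2}$. Taking $t=2\pi/\kappa$ gives the first
claim.

A small orbit near a component of codimension at least four would be
contractible in $M_0$ and would have phase $\pm1$. This is impossible, as
$0<n/\kappa<1$.

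At $z\in Z$ put $E:=\nabla X$. It generates a linear circle action, so
$T_zM=\ker E\oplus\operatorname{im}E$ and $\ker E=T_zZ$. Linearizing the first
equation of (\ref{euler}) gives $(E+E^*)E=0$. The symmetric form $E+E^*$ thus
vanishes if one argument lies in $\operatorname{im}E$. It also vanishes if both
lie in $\ker E$. Hence $E$ is skew. Its speed is $j\kappa$ for an integer
$j\geq1$. The subgroup $\Z_j$ of the circle acts trivially near $z$, hence on all
of $M$. Since the action is free on $Y$, we have $j=1$. $\Diamond$

\section{A sharp energy inequality}\label{three}

In this section the data are admissible. Fix a parameter $a\geq a_0$. The
function $r\mapsto r^2-a^dr^{2-d}$ increases from $0$ to $\infty$ on
$[a,\infty)$. So we can define smooth functions $r>a$, $0<F<1$, $\lambda$ and $L$
of $u=|X|$ on $M_0$ by
\begin{equation}
\begin{gathered}
u=rF,\qquad F^2=1-\Big(\frac ar\Big)^d,\qquad\lambda=\frac{n(1-F^2)}{F},\\
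L=(d-1)F+\lambda=(n-1)F+\frac nF .
\end{gathered}
\label{functions}
\end{equation}
They satisfy
\begin{equation}
\frac{\dd F}{\dd r}=\frac\lambda r,\qquad\frac{\dd u}{\dd r}=F+\lambda,\qquad
L\geq d-1,
\label{der}
\end{equation}
and
\begin{equation}
L=\frac{na}{u}+O(u)\quad(u\to0),\qquad
L=d-1+\frac{a^d}{2u^d}+o(u^{-d})\quad(u\to\infty).
\label{Lasy}
\end{equation}
The fictitious second fundamental form is
\[K:=Fg+\frac{\lambda}{u^2}\,X^\flat\otimes X^\flat .\]

\begin{lemma}\label{constraints}
On $M_0$ we have $(\tr K)^2-|K|^2=d(d-1)$ and $\dv K=\dd\tr K$. Moreover $K$
commutes with $k$.
\end{lemma}

\noindent{\it Proof.} The eigenvalues of $K$ are $F+\lambda$ on $X$ and $F$ on
$X^\perp$. This gives the last claim, and
\[(\tr K)^2-|K|^2=d(d-1)F^2+2(d-1)F\lambda=d(d-1).\]
Next, $(\tr K)g-K=Lg-\lambda u^{-2}X^\flat\otimes X^\flat$. By (\ref{euler}) the
divergence of this tensor is $\dd L+\lambda u^{-1}\dd u$. It vanishes because
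(\ref{der}) gives
\[\frac{\dd L}{\dd r}=\frac\lambda r\Big(n-1-\frac n{F^2}\Big)
=-\frac{\lambda}{r}\cdot\frac{F+\lambda}{F}
=-\frac\lambda u\,\frac{\dd u}{\dd r}.\qquad\Diamond\]

We feed both $K$ and $k$ into Witten's identity, treating them as second
fundamental forms in two different time directions. For $K=g$ this is the usual
argument for anti-de Sitter data \cite{mae}, and several time directions are
considered for instance in \cite{fang}. Let $\tau_1,\tau_2,\tau_3$ be the Pauli
matrices acting on the second factor of $S\otimes\C^2$. They commute with Clifford
multiplication. Put
\[\bK:=K\tau_3+k\tau_1,\qquad\bT:=(\tr\bK)g-\bK,\]
where the trace is taken over the tensor indices, and
\[\hn_i:=\nabla_i-\tfrac12\bK_{ij}\gamma_j,\qquad
\hD:=\gamma_i\hn_i=\gamma_i\nabla_i-\tfrac12\tr\bK .\]

\begin{lemma}\label{witten}
Assume the dominant energy condition. Let $U\subset M_0$ be a compact smooth
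domain with outward normal $\nu$, and let $\psi$ be a smooth section of
$S\otimes\C^2$ over $U$ with $\hD\psi=0$. Then
\[2\int_U|\hn\psi|^2\leq\int_{\partial U}\re\big\langle\psi,
\big(2D_{\partial U}-H+\bT(\nu,e_j)\gamma_j\big)\psi\big\rangle .\]
\end{lemma}

\noindent{\it Proof.} Write ${\mathcal D}=\gamma_i\nabla_i$. For any $\psi$
consider the vector field
\[w_i:=\re\langle\psi,\nabla_i\psi-\gamma_i{\mathcal D}\psi\rangle
+\tfrac12\langle\psi,\bT_{ij}\gamma_j\psi\rangle .\]
Lemma \ref{constraints} gives $\dv\bT=-J\tau_1$. Hence, by the Lichnerowicz
formula,
\[\dv w=|\nabla\psi|^2-|{\mathcal D}\psi|^2+\tfrac14R_g|\psi|^2
+\re\langle\nabla_i\psi,\bT_{ij}\gamma_j\psi\rangle
-\tfrac12\langle\psi,\gamma(J)\tau_1\psi\rangle .\]
We have $(\tr\bK)^2=(\tr K)^2+(\tr k)^2$ and
\[\sum_i(\bK_{ij}\gamma_j)^2=|K|^2+|k|^2+[K,k]_{jl}\gamma_j\gamma_l\tau_3\tau_1
=|K|^2+|k|^2 .\]
Expanding the squares and using Lemma \ref{constraints} again, we find
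\[|\hn\psi|^2-|\hD\psi|^2=|\nabla\psi|^2-|{\mathcal D}\psi|^2
+\re\langle\nabla_i\psi,\bT_{ij}\gamma_j\psi\rangle
-\tfrac14(2\mu-R_g)|\psi|^2 .\]
Consequently
\[\dv w=|\hn\psi|^2-|\hD\psi|^2
+\tfrac12\big\langle\psi,(\mu-\gamma(J)\tau_1)\psi\big\rangle ,\]
and the last term is non-negative. Now integrate over $U$ and use (\ref{hyp}).
$\Diamond$

\medskip
Let $s$ be the distance from $Z$. For small $\varepsilon>0$ put
$M_\varepsilon:=\{s\geq\varepsilon\}$ and
$\Sigma_\varepsilon:=\{s=\varepsilon\}$. The phase found in Lemma \ref{bolt}
opens a gap in the spectrum on $\Sigma_\varepsilon$.

\begin{lemma}\label{gap}
As $\varepsilon\to0$ we have
$4D_{\Sigma_\varepsilon}^2\geq n^2\kappa^{-2}\varepsilon^{-2}-O(\varepsilon^{-1})$.
\end{lemma}

\noindent{\it Proof.} The normal exponential map fibers $\Sigma_\varepsilon$ over
$Z$ by circles of length $\ell=2\pi\varepsilon(1+O(\varepsilon))$. Up to a factor
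$1+O(\varepsilon)$, its volume form is the product of arc length with the volume
form of $Z$.

Along the circle over $z\in Z$ take the frame $(\nabla s,e,f_1,\dots,f_{d-2})$.
Here $e$ is the unit tangent of the circle. The $f_i$ arise from an orthonormal
basis of $T_zZ$ by radial parallel transport followed by Gram--Schmidt
orthogonalization against $\nabla s$ and $e$. The orthogonalization changes the
vectors, and their derivatives in the angle, by $O(\varepsilon)$. So
$\nabla_ef_i=O(1)$. By antisymmetry all connection coefficients of
$\Sigma_\varepsilon$ in the direction $e$ are $O(1)$. In the corresponding
trivialization of $S$ we therefore have
$\nabla^{\Sigma_\varepsilon}_e=\partial_e+O(1)$.

By Lemma \ref{bolt} this framed circle is homotopic to a small framed orbit. So a
spinor along it is a function of arc length with
$\psi(t+\ell)=e^{\pm\ii\pi n/\kappa}\psi(t)$. Since $0<n/\kappa<1$, Fourier
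expansion gives $\|\partial_t\psi\|\geq\frac{\pi n}{\kappa\ell}\|\psi\|$ in $L^2$
of the circle. Integrating over $Z$ we obtain
\[\|\nabla^{\Sigma_\varepsilon}\psi\|_{L^2(\Sigma_\varepsilon)}\geq
\Big(\frac{n}{2\kappa\varepsilon}-O(1)\Big)\|\psi\|_{L^2(\Sigma_\varepsilon)} .\]
One principal curvature of $\Sigma_\varepsilon$ is $O(\varepsilon^{-1})$ and the
others are bounded. So $R_{\Sigma_\varepsilon}=O(\varepsilon^{-1})$ by the Gauss
equation, and (\ref{hyp}) finishes the proof. $\Diamond$

\medskip
We shall use the following facts about boundary value problems \cite{bb}. Let $Q$
be a formally self-adjoint Dirac type operator on a compact manifold with boundary.
Suppose that along the boundary $Q=\sigma_0(\partial_t+{\mathcal B})$ up to terms
of order zero, where $t$ is the inward distance and ${\mathcal B}$ is self-adjoint
and anticommutes with $\sigma_0$. On each boundary component impose one of two
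conditions:
\begin{itemize}
\item[(a)] $\chi\psi=-\psi$, where $\chi$ is a Hermitian involution anticommuting
with $\sigma_0$ and with ${\mathcal B}$;
\item[(b)] $\psi$ lies in the negative spectral subspace of ${\mathcal B}$, which
is assumed invertible.
\end{itemize}
Then $Q$ is self-adjoint and Fredholm, and solutions with smooth right hand side
are smooth.

The use of (b) on an inner boundary goes back to Herzlich \cite{her}. Our
treatment of the outer boundary follows Hijazi, Montiel and Raulot
\cite{hmo,hmr}.

\begin{theorem}\label{local}
Let $(M,g,k)$ be compact admissible data satisfying the dominant energy
condition. Let $\Sigma$ be the boundary and $\nu$ its outward normal. Put
$P:=\tr_\Sigma k$ and $\omega:=k(\nu,\cdot)|_{T\Sigma}$. Let $a\geq a_0$ and
suppose that $\Theta:=H+L-|\omega|>0$ on $\Sigma$. Then every smooth section
$\varphi$ of $S|_\Sigma$ satisfies
\[{\mathcal E}(\varphi):=\int_\Sigma\left(
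\frac{4|D_\Sigma\varphi|^2+P^2|\varphi|^2}{\Theta}-(H-L)|\varphi|^2\right)\geq0 .\]
More precisely, let $a>a_0$ and let $\varepsilon$ be small enough. Then, after
possibly replacing $k$ by $-k$, there is a smooth section $\psi$ of
$S\otimes\C^2$ over $M_\varepsilon$ with
\begin{equation}
|\psi|\geq|\varphi|\ \mbox{ on }\Sigma,\qquad
2\int_{M_\varepsilon}|\hn\psi|^2\leq{\mathcal E}(\varphi).
\label{deficit}
\end{equation}
\end{theorem}

\noindent{\it Proof.} The function $L$ depends continuously on $a$, so it is
enough to prove (\ref{deficit}). On both parts of $\partial M_\varepsilon$ let
$\nu$ point out of $M_\varepsilon$ and put $\chi:=\gamma(\nu)\tau_3$. This
involution anticommutes with the boundary Dirac operator.

{\it The inner boundary.} (If $Z$ is empty there is nothing to do here.) On
$\Sigma_\varepsilon$ we have $\nu=-\nabla s$ and $H=-\varepsilon^{-1}+O(1)$.
Lemma \ref{bolt} gives $u=\kappa\varepsilon+O(\varepsilon^2)$ and
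$\langle X,\nu\rangle=O(\varepsilon^2)$. Since $k$ is bounded, (\ref{Lasy})
shows that
\[\bT(\nu,e_j)\gamma_j=\frac{na}{\kappa\varepsilon}\,\chi+O(1).\]
So on $\Sigma_\varepsilon$ the operator in Lemma \ref{witten} is
\[2{\mathcal B}+\frac1\varepsilon+O(1),\qquad\mbox{where}\qquad
{\mathcal B}:=D_{\Sigma_\varepsilon}+\frac{na}{2\kappa\varepsilon}\,\chi .\]
The two summands of ${\mathcal B}$ anticommute. By Lemma \ref{gap} and
$\kappa^2=n^2(1+a_0^2)$,
\[4{\mathcal B}^2=4D_{\Sigma_\varepsilon}^2+\frac{n^2a^2}{\kappa^2\varepsilon^2}
\geq\frac{1+a^2}{1+a_0^2}\cdot\frac1{\varepsilon^2}-O(\varepsilon^{-1}).\]
Recall that $a>a_0$. For small $\varepsilon$ it follows that ${\mathcal B}$ is
invertible. It also follows that the integral over $\Sigma_\varepsilon$ in Lemma
\ref{witten} is non-positive whenever $\psi$ lies in the negative spectral
subspace of ${\mathcal B}$. We impose this condition from now on.

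{\it The outer boundary.} On $\Sigma$ the field $X$ is tangential, so
\[\bT(\nu,e_j)\gamma_j=L\chi+P\gamma(\nu)\tau_1-\gamma(\omega)\tau_1 .\]
Write $\psi=\psi_++\psi_-$ with $\chi\psi_\pm=\pm\psi_\pm$. The self-adjoint
operator $G:=2D_\Sigma+P\gamma(\nu)\tau_1$ anticommutes with $\chi$, while
$\gamma(\omega)\tau_1$ commutes with it. Hence the integral over $\Sigma$ in
Lemma \ref{witten} is at most
\begin{equation}
\int_\Sigma\Big(2\re\langle\psi_-,G\psi_+\rangle-\Theta|\psi_-|^2
-(H-L)|\psi_+|^2-\langle\psi_+,\gamma(\omega)\tau_1\psi_+\rangle\Big).
\label{outer}
\end{equation}

{\it Solving the equation.} The operator $\gamma_i\nabla_i$ is formally
skew-adjoint and $\tau_2$ anticommutes with $\tr\bK$. So $Q:=\ii\tau_2\hD$ is a
formally self-adjoint Dirac type operator. Along the boundary it has the form
$\sigma_0(\partial_t+D_{\partial M_\varepsilon})$ up to terms of order zero, with
$\sigma_0=-\ii\gamma(\nu)\tau_2$. This $\sigma_0$ anticommutes with
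$D_{\partial M_\varepsilon}$ and with $\chi$. So our condition on
$\Sigma_\varepsilon$ is of type (b), and the condition $\psi_+=0$ on $\Sigma$ is of
type (a).

If $\psi$ lies in the kernel of this problem, then Lemma \ref{witten} and
(\ref{outer}) give $\hn\psi=0$ and $\psi|_\Sigma=0$. Since $M_\varepsilon$ is
connected, $\psi=0$. Thus $Q$ is invertible. Extending a prescribed boundary value
smoothly to a collar of $\Sigma$ and correcting it with $Q^{-1}$, we can solve
$\hD\psi=0$ with the spectral condition on $\Sigma_\varepsilon$ and with any given
smooth $\psi_+$ on $\Sigma$. We choose
\[\psi_+=\Big(\tfrac12(1+\gamma(\nu))\varphi,\ \tfrac12(1-\gamma(\nu))\varphi\Big)
\in S\oplus S=S\otimes\C^2 .\]
Pointwise $|\psi_+|=|\varphi|$ and $|D_\Sigma\psi_+|=|D_\Sigma\varphi|$.
Completing the square in $\psi_-$ in (\ref{outer}) gives
\[2\int_{M_\varepsilon}|\hn\psi|^2\leq{\mathcal E}(\varphi)
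+\int_\Sigma\Big(\frac{4P}{\Theta}
\re\langle D_\Sigma\psi_+,\gamma(\nu)\tau_1\psi_+\rangle
-\langle\psi_+,\gamma(\omega)\tau_1\psi_+\rangle\Big).\]
The last integral involves only the prescribed $\psi_+$, and it changes sign with
$k$. The hypotheses and ${\mathcal E}(\varphi)$ do not change. For one of the two
signs the integral is non-positive, which proves (\ref{deficit}). $\Diamond$

\begin{theorem}\label{main}
Let $(M,g,k)$ be admissible data asymptotic to $Y$ and satisfying the dominant
energy condition. Then
\[m\geq m_{\rm EH}=-\frac{1}{2(2n-1)}\Big(\frac{\kappa^2}{n^2}-1\Big)^n .\]
If $k=0$ and $X$ is a Killing field, then equality holds if and only if $(M,g)$ is
the Eguchi--Hanson soliton {\rm (\ref{eh})}.
\end{theorem}

\noindent{\it Proof.} {\it The inequality.} We apply Theorem \ref{local} to the
region bounded by $\Sigma_\rho=\{\rho\}\times Y$. By (\ref{asy}) and (\ref{Lasy})
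we have $u=\rho(1+O(\rho^{-d}))$ there, and
\[H=(d-1)\sqrt{1+\rho^{-2}}-\frac{d\,\tr_{g_Y}h}{2\rho^d}+o(\rho^{-d}),\qquad
L=d-1+\frac{a^d}{2\rho^d}+o(\rho^{-d}).\]
Lemma \ref{berger} with $u=b=1$ gives a unit eigenspinor of $(Y,g_Y)$ with
eigenvalue $(d-1)/2$. Carry it over to $\Sigma_\rho$ by the standard isometry
between the spinor bundles of two metrics \cite{bg}, and call the result
$\varphi$. Under this isometry the coefficients of the two Dirac operators differ
by at most a constant times the $C^1$ distance of the metrics. Taking the scale
factor $\rho$ into account, we get
\[|\varphi|=1,\qquad
4|D_{\Sigma_\rho}\varphi|^2=(d-1)^2\rho^{-2}+O(\rho^{-d-2}).\]
Since $d\geq4$, both $P^2$ and $\rho^{-2}|\omega|$ are $o(\rho^{-d})$. So the
integrand of ${\mathcal E}(\varphi)$ is
\[\frac{(d-1)^2\rho^{-2}+L^2-H^2}{H+L}+o(\rho^{-d})
=\frac{a^d+d\,\tr_{g_Y}h}{2\rho^d}+o(\rho^{-d}).\]
For $a=a_0$ this yields
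\begin{equation}
0\leq\lim_{\rho\to\infty}{\mathcal E}(\sqrt\rho\,\varphi)
=(d-1)\,{\rm Vol}(Y)\,(m-m_{\rm EH}).
\label{limit}
\end{equation}

{\it A parallel spinor.} Suppose now that $k=0$, that $X$ is Killing and that
$m=m_{\rm EH}$. Take $\rho_j\to\infty$. By (\ref{limit}) and (\ref{deficit}) we
can choose $a_j\searrow a_0$, $\varepsilon_j\to0$ and spinors $\psi_j$ on the
region between $\Sigma_{\varepsilon_j}$ and $\Sigma_{\rho_j}$ such that
\[|\psi_j|\geq\sqrt{\rho_j}\ \mbox{ on }\Sigma_{\rho_j},\qquad
\|\hn\psi_j\|_{L^2}\to0 .\]
Here $\hn$ is formed with the parameter $a_j$.

On the end put $t=\operatorname{arsinh}\rho$. The unit vector $\partial_t$ is
orthogonal to $X$, so it is an eigenvector of $K$ with eigenvalue $F<1$. Therefore
$\partial_t(e^{-t/2}|\psi_j|)\leq e^{-t/2}|\hn\psi_j|$. Integrate this from
$\Sigma_{\rho_0}$ to $\Sigma_{\rho_j}$. By the Cauchy--Schwarz inequality the
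integral of the right hand side tends to zero in $L^2(Y)$, whereas
$e^{-t/2}\sqrt\rho\to2^{-1/2}$. So $\|\psi_j\|_{L^2(\Sigma_{\rho_0})}$ stays away
from zero. We normalize this norm to be $1$, and still have
$\|\hn\psi_j\|_{L^2}\to0$.

On a compact connected smooth domain $U\subset M_0$ containing $\Sigma_{\rho_0}$
there is an estimate
\[\|\psi\|_{L^2_1(U)}\leq
C_U\big(\|\hn\psi\|_{L^2(U)}+\|\psi\|_{L^2(\Sigma_{\rho_0})}\big),\]
uniform for $a$ near $a_0$. It follows from Rellich's theorem, because a
$\hn$-parallel section which vanishes at one point vanishes identically. A
subsequence of the $\psi_j$ therefore converges to a non-zero $\hn$-parallel
section on $M_0$, where now $a=a_0$.

Its two components solve $\nabla_v\psi=\pm\frac12\gamma(Kv)\psi$. The chirality
operator exchanges the two signs. So the finite dimensional space of sections of
$S$ with
\[\nabla_v\psi=\tfrac12\gamma(Kv)\psi\]
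is not zero. The flow of $X$ preserves $g$ and $K$. It lifts to a one-parameter
group acting on this space, and after a full period the lift is multiplication by
a phase. Choose $\psi$ to be a common eigenvector of this group. Its eigenvalues
are unimodular, so $W:=|\psi|^2>0$ and the vector field
$V_i:=\langle\psi,\gamma_i\psi\rangle$ are invariant. They satisfy
\[\dd W=K(V,\cdot),\qquad\nabla V^\flat=WK .\]

{\it Identifying the metric.} From $0=XW=(F+\lambda)\langle X,V\rangle$ we get
$V\perp X$, so $\dd W=FV^\flat$. Differentiating $\langle X,V\rangle=0$ along $X$
and using (\ref{euler}) gives $Vu=Wu(F+\lambda)$. By (\ref{der}) this means
$Vr=WFr>0$.

Since $K$ is symmetric, $V^\flat$ is closed. Hence $\dd F\wedge V^\flat=0$, and $V$
is proportional to $\nabla r$. Together with $\dd|V|^2=2WFV^\flat$ this gives
\[\dd\log r=\frac{WF}{|V|^2}V^\flat=\dd\log|V|,\qquad\dd(W^2-|V|^2)=0 .\]
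Rescale $\psi$ so that $|V|=r$. Then $|\nabla r|=WF$. On the end, (\ref{asy}) and
(\ref{der}) give $r=\rho(1+O(\rho^{-d}))$ and
$|\nabla r|^2=(1+\rho^2)(1+O(\rho^{-d}))$. So the constant $W^2-r^2$ equals $1$.

The function $r:M_0\to(a_0,\infty)$ is thus a proper submersion with
$|\nabla r|^2=(1+r^2)F^2$. Its normalized gradient flow commutes with $X$. It
identifies $M_0$ with a product $(a_0,\infty)\times Y'$ on which
\[g=\frac{\dd r^2}{(1+r^2)F^2}+g_r .\]
The level sets have unit normal $V/r$, so their second fundamental form is the
restriction of $(W/r)K$. With $\sigma:=u^{-2}X^\flat$ this says
\[\partial_rg_r=\frac2r\Big(g_r+\frac\lambda Fu^2\sigma^2\Big).\]
We also have $\partial_r(u^2)=\frac2r(1+\frac\lambda F)u^2$. Inserting $X$ into
the displayed equation shows that $\sigma$ does not depend on $r$. It then follows
that $g':=r^{-2}(g_r-u^2\sigma^2)$ does not depend on $r$ either. So $g$ has the
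form (\ref{eh}) with $(Y',\sigma,g')$ in place of $(Y,\eta,g_B)$.

By (\ref{asy}) a distant level set of $r$ is a graph over $Y$. The projection is
equivariant, and as a map from $(Y',r^{-2}g_r)$ to $(Y,g_Y)$ its bi-Lipschitz
constant tends to $1$ as $r\to\infty$. The Arzel\`a--Ascoli theorem gives an
equivariant isometry $(Y',\sigma^2+g')\cong(Y,g_Y)$. Finally $M$ is the metric
completion of $M_0$, so it is the soliton. Conversely, the energy of the soliton
was computed in Sect.~\ref{two}. $\Diamond$

\begin{remark}\rm
If $\tr k=0$, the dominant energy condition gives $R_g\geq-d(d-1)+|k|^2$, and we
may apply the theorem to $(M,g,0)$. So for maximal data the eigenvector condition
on $k$ in Definition \ref{adm} can be dropped. If moreover $X$ is Killing and
$m=m_{\rm EH}$, then $g=g_{\rm EH}$ and therefore $k=0$.
\end{remark}

\section{The case of biaxial Bianchi IX data}\label{four}

Now let $d=4$ and $Y=S^3/\Z_p$ with $p\geq3$, so that $a_0^2=p^2/4-1$. We put
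$a=a_0$ throughout this section. Let $M$ be the manifold of the soliton, and let
$(g,k)$ be smooth ${\rm SU}(2)\times{\rm U}(1)$ invariant data on it which solve
the vacuum constraints $\mu=0$, $J=0$. In terms of the distance $s$ from the
central two-sphere,
\[g=\dd s^2+u^2\eta^2+b^2g_B,\qquad u=\rho e^{-2\beta},\quad b=\rho e^{\beta}.\]
In this section $\rho(s)$ is the area radius of the orbits and a prime denotes
$\dd/\dd s$. The renormalized Hawking mass of an orbit is
\[m_H:=\frac{\rho^2}{2}\Big(1+\rho^2-\frac{\rho^2}{9}(H^2-P^2)\Big).\]
As $s\to\infty$ we assume only that
\begin{equation}
\rho\to\infty,\qquad\beta=O(\rho^{-2}),\qquad
\int^\infty(\beta')^2\,\dd s<\infty,\qquad m_H\to m_\infty\in\R .
\label{dold}
\end{equation}
Dold's data ``of Eguchi--Hanson type'' \cite[Sect.~1.2]{dold} have these
properties, and $m_\infty$ is his mass. No decay of $k$ is assumed, so Theorem
\ref{main} does not apply as it stands. The next theorem is the conjecture on the
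minimal mass in \cite[Sect.~1.4]{dold}.

\begin{theorem}\label{bianchi}
Under the assumptions above,
\[m_\infty\geq-\frac16\Big(\frac{p^2}4-1\Big)^2 .\]
Equality holds if and only if $(g,k)$ is induced on an invariant spacelike
hypersurface of the Eguchi--Hanson soliton.
\end{theorem}

\noindent{\it Proof.} By symmetry the only possible off-diagonal component of $k$
is $k(X,\partial_s)$. Since $J=0$ and $X$ is Killing, the vector field
$kX-(\tr k)X$ is divergence-free. Each orbit bounds a compact region, so the flux
through it vanishes, and $k(X,\partial_s)=0$. Thus the data are admissible and
$\omega=0$ on every orbit.

With $\Lambda$ as in Lemma \ref{berger} put
\[\Delta:=\Lambda^2+L^2+P^2-H^2 .\]
Apply Theorem \ref{local} to the region inside an orbit, with the spinor of Lemma
\ref{berger}. The integrand is constant and equal to $\Delta/(H+L)$. Hence
\begin{equation}
\Delta\geq0\quad\mbox{on every orbit with }H>0 .
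\label{Delta}
\end{equation}
As $s\to\infty$ we have
\[\Lambda=\frac{2e^{2\beta}+e^{-4\beta}}{\rho}=\frac3\rho+O(\rho^{-5}),\qquad
L^2=9+\frac{3a_0^4+o(1)}{\rho^4},\qquad
H^2-P^2=9+\frac9{\rho^2}-\frac{18m_H}{\rho^4}.\]
In particular $H^2\geq8$ for large $s$. Then $H=3\rho'/\rho$ is positive there,
because $\rho\to\infty$. We conclude that
\begin{equation}
0\leq\lim_{s\to\infty}\rho^4\Delta=18m_\infty+3a_0^4 ,
\label{Deltalimit}
\end{equation}
which is the inequality.

For the equality case we compute $\Delta'$. Let the index $i$ run over an
orthonormal frame of the orbit consisting of one vertical ($v$) and two horizontal
($h$) vectors. Denote the corresponding eigenvalues of $A$, ${\mathcal S}$, $K$,
$k$ by $A_i$, ${\mathcal S}_i$, $K_i$, $k_i$. Put $k_s:=k(\partial_s,\partial_s)$
and
\[y_i:=({\mathcal S}_i,K_i,k_i)\in\R^3,\qquad y:=\sum_iy_i=(\Lambda,L,P),\]
so that $\Delta=|y|^2-H^2$. Differentiating $\Lambda$, and using the momentum
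constraints for $K$ and $k$, we get
\begin{equation}
y'=H\,(0,F,k_s)-\sum_iA_iy_i .
\label{y}
\end{equation}
Next we use $2H'=R_\Sigma-R_g-H^2-|A|^2$. Here $R_\Sigma$ is given by Lemma
\ref{berger}, and $-R_g=(\tr K)^2-|K|^2+(\tr k)^2-|k|^2$ by Lemma
\ref{constraints} and $\mu=0$. This yields
\[2H'=\Delta+2(FL+k_sP)-\sum_i\big(A_i^2+|y_i|^2\big).\]
In $\Delta'=2y\cdot y'-2HH'$ the terms containing $FL+k_sP$ cancel. Where $H>0$ we
obtain
\begin{equation}
\Delta'+\Big(H+\frac{|A|^2}{H}\Big)\Delta
=H\sum_i\Big|y_i-\frac{A_i}{H}\,y\Big|^2 .
\label{mono}
\end{equation}
Here $H+|A|^2/H=4\rho'/\rho+6(\beta')^2/H$.

Let $(s_1,\infty)$ be the maximal unbounded interval on which $H>0$. By
(\ref{Delta}), (\ref{mono}) and (\ref{dold}) the function
\[\rho^4\Delta\,\exp\Big(-\int_s^\infty\frac{6(\beta')^2}{H}\Big)\]
is non-negative and non-decreasing on this interval, and its limit is
(\ref{Deltalimit}). Suppose that the limit is zero. Then $\Delta=0$ and
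$y_i=(A_i/H)y$ on the whole interval. In particular $H=|y|\geq L\geq3$ there,
which forces $s_1=0$.

The vectors $y_v$ and $y_h$ are now proportional, and
\[\frac{{\mathcal S}_v}{{\mathcal S}_h}=\frac{2b^2}{u^2}-1,\qquad
\frac{K_v}{K_h}=\frac2{F^2}-1 .\]
Hence $b=u/F=r$ and $k_v=(2F^{-2}-1)k_h$. The relation $A_h=|y_h|$ becomes
\begin{equation}
(r')^2=(1+r^2)F^2+r^2k_h^2 .
\label{rprime}
\end{equation}
Define $t(s)$ by
\[t'=\frac{rk_h}{(1+r^2)F}=\frac{rFk_v}{(1+r^2)(2-F^2)} .\]
The last expression is a smooth odd function of $s$, so $t$ is smooth on $M$. Map
$M$ into the soliton spacetime by $s\mapsto(t(s),r(s))$, keeping the coordinates
on $Y$. By (\ref{rprime}) the induced metric is $g$. The unit normal is
\[\frac{r'}{(1+r^2)F}\,\partial_t+rk_h\,\partial_r .\]
So the induced second fundamental form has the eigenvalues $k_h$ and
$(1+\lambda/F)k_h=k_v$ along the orbits. It satisfies the momentum constraint, as
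$k$ does. Since $H\neq0$, the last component of (\ref{y}) shows that its remaining
eigenvalue is $k_s$.

Conversely, on an invariant spacelike hypersurface of the soliton we have $b=r$
and $\Lambda=L/r$. The spacetime mean curvature vector of an orbit has squared
length $H^2-P^2=L^2(1+r^{-2})$. So $\Delta=0$, and (\ref{Deltalimit}) gives
equality. $\Diamond$

\section{Conclusion and outlook toward the general conjecture}\label{five}

We have shown that in every odd spacetime dimension from five on the
Eguchi--Hanson soliton has the least energy among admissible data, however far
from the soliton they may be. The value of the minimum comes from a balance on a
thin tube around the fixed point set. In units of the mean curvature of the tube,
the phase of the spinors contributes $n/\kappa$ and the tensor $K$ contributes
$na/\kappa$. The two contributions add in squares, and the sum reaches $1$ exactly
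at $a=a_0$.

This falls short of the conjecture of Clarkson and Mann in two respects. First, it
needs the topological condition (ii) of Definition \ref{adm}. This holds on the
manifold of the soliton, but we do not know whether it can be removed in general.
Second, it needs a circle action satisfying condition (i). In the proof of the
inequality the action serves to produce a solution of the equations in Lemma
\ref{constraints} with the right growth near a codimension two submanifold and the
right decay at infinity. Whether a substitute for this tensor exists for an
arbitrary metric is an open question.

\end{document}
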